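\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf a}
\newcommand{\C}{\mathsf c}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Kac}{\mathfrak K_{\A,\C}^{(\tau)}}
\newcommand{\Cac}{C_{\A,\C}^{(\tau)}}

\title[Markov representation of KPZ steady states]{An elementary proof of the
Markov representation for steady states of the KPZ equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KPZ steady state; Markov representation; Yakubovich heat kernel}
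\subjclass[2020]{60J35; 60J65; 82C24}

\begin{document}

\begin{abstract}
The stationary measures of the KPZ equation on an interval, constructed by
Corwin and Knizel \cite{CK}, have two probabilistic descriptions. The one in
\cite{BKWW} uses a Markov process built from the Yakubovich heat kernel, and the
one in \cite{BLD} uses a reweighted Brownian motion. Bryc and Kuznetsov
\cite{BK} proved that the two agree.

We give a short self-contained proof of their theorem, for the whole range of
parameters. The earlier arguments rely on the Hartman--Watson density or on the
Kontorovich--Lebedev spectral expansion. We replace both by a computation with
one elementary test function. The tools are It\^o's formula, Euler's beta and
gamma integrals, the Gaussian integral, and uniqueness of the Laplace transform.
\end{abstract}

\maketitle

\section{Notation and background}

The open Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ,CS} models an interface
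that grows randomly above an interval $[0,\tau]$. Formally, its height function
solves
\[
\partial_t h=\tfrac12\partial_s^2h+\tfrac12(\partial_s h)^2+\zeta,\qquad
\partial_s h(t,0)=\C/2,\quad \partial_s h(t,\tau)=-\A/2,
\]
where $\zeta$ is space-time white noise and $\A,\C$ are real parameters. Corwin
and Knizel \cite{CK} constructed stationary laws for the height differences
$h(t,\cdot)-h(t,0)$ on the unit interval, and computed their Laplace transforms
when $\A+\C>0$. Two inversions of their formula followed. Each writes the
stationary profile as a Brownian motion $B$ of variance rate $1/2$ plus an
independent process. We recall the two processes in the parametrization of
\cite{BK}. From now on $t$ denotes the spatial variable.

Barraquand and Le Doussal \cite{BLD} use the process $(X_t)_{t\in[0,\tau]}$
whose law on $C[0,\tau]$ is given by
\begin{equation}\label{X}
\frac{\dd\PP_X}{\dd\PP_B}(\beta)=\frac1{\Kac}\,e^{-\A\beta_\tau}
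\Big(\int_0^\tau e^{-2\beta_t}\,\dd t\Big)^{-(\A+\C)/2},
\end{equation}
with normalizing constant $\Kac$. For a recent short proof that this description
is stationary for all $\tau,\A,\C$, see Schmid and Yang \cite{SchY}.
Stationarity is not used below.

Bryc, Kuznetsov, Wang and Weso{\l}owski \cite{BKWW} use the differences
$Y_t-Y_0$ of a Markov process. It is built from the Yakubovich heat kernel
\begin{equation}\label{p}
p_t(x,y)=\frac2\pi\int_0^\infty e^{-tu^2/4}K_{\ii u}(e^{-x})K_{\ii u}(e^{-y})
\frac{\dd u}{|\Gamma(\ii u)|^2},\qquad x,y\in\R,\ t>0,
\end{equation}
where $K_{\ii u}$ is the Bessel function \eqref{K}. Put $H_\tau(x)=e^{-\A x}$ and
\begin{equation}\label{HC}
H_t(x)=\int_\R e^{-\A y}p_{\tau-t}(x,y)\,\dd y\quad(0\le t<\tau),\qquad
\Cac=\int_{\R^2}e^{-\C x-\A y}p_\tau(x,y)\,\dd x\,\dd y .
\end{equation}
Then $(Y_t)_{t\in[0,\tau]}$ is the Markov process with
\begin{equation}\label{Y}
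\PP(Y_0\in\dd x)=\frac{e^{-\C x}H_0(x)}{\Cac}\,\dd x,\qquad
\PP(Y_t\in\dd y\mid Y_s=x)=\frac{H_t(y)}{H_s(x)}\,p_{t-s}(x,y)\,\dd y .
\end{equation}

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[{Bryc and Kuznetsov \cite[Theorem 1.1]{BK}}]\label{T}
Let $\tau>0$, and let $\A,\C$ be real numbers with $\A+\C>0$. Then \eqref{Y}
defines a Markov process, and $(Y_t-Y_0)_{t\in[0,\tau]}$ has the same law as
$(X_t)_{t\in[0,\tau]}$. The normalizing constants are finite and satisfy
\begin{equation}\label{CK}
\Cac=2^{\A+\C-1}\,\Gamma\big(\tfrac{\A+\C}2\big)\,\Kac .
\end{equation}
\end{theorem}

The proof is in Section \ref{S:T}. It uses the known fact that \eqref{p} is the
transition density of Brownian motion killed at rate $\frac14e^{-2x}$. Write
\begin{equation}\label{Q}
A_t^x=\frac14\int_0^te^{-2(x+B_s)}\,\dd s,\qquad
Q_t(x,\dd y)=\E\big[e^{-A_t^x};\ x+B_t\in\dd y\big].
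\end{equation}

\begin{lemma}\label{L}
For all $t>0$ and $x\in\R$ we have $p_t(x,y)\,\dd y=Q_t(x,\dd y)$.
\end{lemma}

The proof is in Section \ref{S:L}. This lemma is the difficult part of the
theorem, and it can be recovered from the theorem (Remark \ref{R}). For that
reason we prove it from the definitions instead of quoting it.

We know of two earlier routes to Theorem \ref{T}. The proof in \cite{BK} applies
a Doob transform to a two-dimensional diffusion and matches two multiple
integrals. It takes as input two formulas involving the Hartman--Watson density:
Yor's joint law of Brownian motion and its exponential functional
\cite[Theorem 4.1]{MY}, and a representation of the kernel \eqref{p}. The
shorter route appears in \cite{BLD} and is sketched in Corwin's review
\cite{Cor}. It takes Lemma \ref{L} as given and integrates out the starting
point $Y_0$. Section \ref{S:T} follows this route, and the idea there is theirs.
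In those papers the lemma comes from the spectral expansion of
$\partial_x^2-e^{-2x}$. To justify that expansion one must show that the
functions $K_{\ii u}$ are complete, with the spectral weight in \eqref{p}. This
is supplied by the Kontorovich--Lebedev inversion theorem and singular
Sturm--Liouville theory; see \cite[Section 3]{BKWW} and \cite{SoY}.

Our contribution is a proof of Lemma \ref{L} that needs none of this. We
integrate both kernels against
\begin{equation}\label{F}
F(y,w)=-\partial_w\exp(-e^{-y}\cosh w)=e^{-y}\sinh w\,\exp(-e^{-y}\cosh w),
\end{equation}
and find that both integrals equal $\E F(x,w+B_t)$. As $w$ varies, these
integrals form a Laplace transform in the variable $e^{-y}$, so the kernels
coincide. The argument uses no inversion theorem for Bessel functions, no
resolvent and no contour integral. Positivity of $p_t$, the semigroup property
and finiteness of \eqref{HC} follow as consequences.

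The ingredients have precedents. Identity \eqref{dual} below is a form of the
generalized Bougerol identity \cite{ADY}; Jakubowski and Wi\'sniewolski
\cite{JW} give such formulas for the Laplace transform of the hyperbolic cosine
of a hyperbolic Bessel process. Alili and Gruet \cite{AG} combined Bougerol's
identity with Plancherel's formula to find a spectral expression for the total
mass of $Q_t(x,\cdot)$; see \cite[Section 4.2]{MY}. A Laplace transform with
argument $\cosh w$ is used to identify the Hartman--Watson density in
\cite[Proposition 4.2]{MY} and \cite{Har}. Finally, the integrals \eqref{I1} and
\eqref{I2} are classical, as is the view of the Kontorovich--Lebedev transform
as a composition of Laplace and Fourier transforms \cite{Yak}. No result of
these papers is assumed in our proofs.

\subsection*{Notation}
The Brownian motion $B$ starts at $0$ and has generator $\frac14\partial_x^2$,
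so $B_t$ has density $(\pi t)^{-1/2}e^{-v^2/t}$. For $z>0$ and $u\in\R$, the
modified Bessel function is
\begin{equation}\label{K}
K_{\ii u}(z)=\int_0^\infty e^{-z\cosh v}\cos(uv)\,\dd v
=\frac12\int_\R e^{\ii uv-z\cosh v}\,\dd v .
\end{equation}
We need no other information about it. We have $|K_{\ii u}|\le K_0$ and
$\int_0^\infty K_0(z)\,\dd z=\int_0^\infty \dd v/\cosh v<\infty$, while
$|\Gamma(\ii u)|^{-2}=u\sinh(\pi u)/\pi$ grows only exponentially. Hence $p_t$
is continuous in $(x,y)$, and for fixed $t$ and $x$,
\begin{equation}\label{abs}
\int_\R\int_0^\infty e^{-tu^2/4}\,
\big|K_{\ii u}(e^{-x})K_{\ii u}(e^{-y})\big|\,
\frac{\dd u}{|\Gamma(\ii u)|^2}\;e^{-y}\,\dd y<\infty .
\end{equation}

\section{Proof of Lemma \ref{L}}\label{S:L}

Fix $t>0$, $x\in\R$ and $w>0$.

\subsection{The killed Brownian motion}
Put $\xi=e^{-y}\cosh w$ and $\eta=e^{-y}\sinh w$. Then
\[
\partial_y^2e^{-\xi}=(\xi^2-\xi)e^{-\xi},\qquad
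\partial_w^2e^{-\xi}=(\eta^2-\xi)e^{-\xi},\qquad \xi^2-\eta^2=e^{-2y}.
\]
So $e^{-\xi}$, and with it $F=-\partial_we^{-\xi}$, is a solution on $\R^2$ of
\[
\partial_w^2F=\partial_y^2F-e^{-2y}F .
\]
The function $F$ and all its partial derivatives are bounded, because each is
$e^{-\xi}$ times a polynomial in $\xi,\eta$, and $|\eta|\le\xi$. Therefore
$U(s,y)=\E F(y,w+B_s)$ is bounded and smooth on $[0,\infty)\times\R$, and
\[
\partial_sU=\tfrac14\E\,\partial_w^2F(y,w+B_s)
=\tfrac14\partial_y^2U-\tfrac14e^{-2y}U .
\]
By It\^o's formula, $e^{-A_s^x}U(t-s,x+B_s)$, $0\le s\le t$, is a bounded
martingale. Equating its means at $s=t$ and $s=0$ gives
\begin{equation}\label{dual}
\int_\R F(y,w)\,Q_t(x,\dd y)=\E F(x,w+B_t).
\end{equation}

\subsection{The Yakubovich kernel}
We integrate $F$ in each of its two variables. For $u>0$,
\begin{align}
\int_0^\infty F(x,v)\sin(uv)\,\dd v&=uK_{\ii u}(e^{-x}),\label{I1}\\
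\int_\R F(y,w)K_{\ii u}(e^{-y})\,\dd y&=u\sin(uw)\,|\Gamma(\ii u)|^2.\label{I2}
\end{align}
Formula \eqref{I1} is \eqref{K} integrated by parts. For \eqref{I2}, note that
\[
\frac{\sinh w}{\cosh v+\cosh w}=\frac1{1+e^{v-w}}-\frac1{1+e^{v+w}}
=\int_{-w}^w\frac{e^{v-r}}{(1+e^{v-r})^2}\,\dd r .
\]
Insert \eqref{K} into the left side of \eqref{I2}, integrate over $z=e^{-y}$,
and then substitute $b=e^{v-r}$. All integrals converge absolutely, and we get
\[
\frac12\int_\R\frac{e^{\ii uv}\sinh w}{\cosh v+\cosh w}\,\dd v
=\frac12\int_{-w}^we^{\ii ur}\,\dd r\int_0^\infty\frac{b^{\ii u}\,\dd b}{(1+b)^2}
=\frac{\sin(uw)}u\,\Gamma(1+\ii u)\Gamma(1-\ii u)
\]
by Euler's beta integral. This is \eqref{I2}.

The gamma factor in \eqref{I2} cancels the weight in \eqref{p}. Applying
\eqref{I2}, then \eqref{I1}, and then the Gaussian integral, we obtain
\begin{equation}\label{spec}
\begin{aligned}
\int_\R F(y,w)\,p_t(x,y)\,\dd y
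&=\frac2\pi\int_0^\infty e^{-tu^2/4}\,uK_{\ii u}(e^{-x})\sin(uw)\,\dd u\\
&=\int_0^\infty F(x,v)\,\frac2\pi\int_0^\infty
   e^{-tu^2/4}\sin(uv)\sin(uw)\,\dd u\,\dd v\\
&=\int_0^\infty F(x,v)\,
   \frac{e^{-(v-w)^2/t}-e^{-(v+w)^2/t}}{\sqrt{\pi t}}\,\dd v
 =\E F(x,w+B_t).
\end{aligned}
\end{equation}
Fubini's theorem applies in the first line by \eqref{abs}, and in the second
because $F(x,\cdot)$ is integrable. The last equality holds because
$F(x,\cdot)$ is odd.

\subsection{Comparison of the kernels}
By \eqref{abs}, the signed measure
\[
\nu(\dd y)=e^{-y}\exp(-e^{-y})\,\big(p_t(x,y)\,\dd y-Q_t(x,\dd y)\big)
\]
is finite. Subtract \eqref{dual} from \eqref{spec} and divide by $\sinh w$. This
gives $\int_\R\exp(-\lambda e^{-y})\,\nu(\dd y)=0$ for $\lambda=\cosh w-1$, and
so for every $\lambda>0$. By uniqueness of the Laplace transform, $\nu=0$. \qed

\section{Proof of Theorem \ref{T}}\label{S:T}

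By Lemma \ref{L} and the Markov property of $B$, the kernels $p_t$ are
nonnegative and form a semigroup. Also
$0<H_t(x)\le\E e^{-\A(x+B_{\tau-t})}<\infty$. Hence the second formula in
\eqref{Y} defines Markov transition probabilities.

Let $\kappa=(\A+\C)/2>0$ and $I=\int_0^\tau e^{-2B_t}\,\dd t$, so that
$A_\tau^x=e^{-2x}I/4$. Take $0=t_0<t_1<\dots<t_n=\tau$ and a Borel function
$f\ge0$ on $\R^n$. Lemma \ref{L}, the Markov property of $B$ and Tonelli's
theorem give
\begin{equation}\label{main}
\begin{aligned}
\int_{\R^{n+1}}&f(y_1-y_0,\dots,y_n-y_0)\,e^{-\C y_0-\A y_n}
  \prod_{j=1}^np_{t_j-t_{j-1}}(y_{j-1},y_j)\,\dd y_0\cdots\dd y_n\\
&=\E\Big[f(B_{t_1},\dots,B_{t_n})\,e^{-\A B_\tau}
  \int_\R\exp\big(-2\kappa x-\tfrac14e^{-2x}I\big)\,\dd x\Big]\\
&=2^{2\kappa-1}\Gamma(\kappa)\,
  \E\big[f(B_{t_1},\dots,B_{t_n})\,e^{-\A B_\tau}I^{-\kappa}\big],
\end{aligned}
\end{equation}
where the last step is the substitution $r=e^{-2x}I/4$.

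Taking $n=1$ and $f=1$ gives \eqref{CK}. Both sides are positive. They are
finite because $I\ge\tau e^{-2M}$, where $M=\max_{t\le\tau}|B_t|$ has all
exponential moments. So the initial law in \eqref{Y} is a probability measure,
and $Y$ is well defined.

Now divide \eqref{main} by \eqref{CK}. The factors $H_{t_j}$ in \eqref{Y}
telescope, so the left side becomes $\E f(Y_{t_1}-Y_0,\dots,Y_{t_n}-Y_0)$. By
\eqref{X}, the right side becomes $\E f(X_{t_1},\dots,X_{t_n})$. Thus the
finite-dimensional distributions agree. Since $X$ is continuous, $Y$ has a
continuous version, and for this version the two laws agree on $C[0,\tau]$. \qed

\begin{remark}\label{R}
The last equality in \eqref{main} does not use Lemma \ref{L}. With $f=1$, it
says that the right side of \eqref{CK} equals
$\iint e^{-\C x-\A y}\,Q_\tau(x,\dd y)\,\dd x$. By \eqref{HC} and uniqueness of
the two-sided Laplace transform, \eqref{CK} for all $\A,\C>0$ already forces
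$p_\tau(x,y)\,\dd y=Q_\tau(x,\dd y)$ for almost every $x$. In this sense every
proof of Theorem \ref{T} contains a proof of the lemma.
\end{remark}

\end{document}
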